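\documentclass{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Basins of attraction of multi-resonant biholomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for an $m$-resonant germ of biholomorphism of $\C^d$ to have a basin of attraction, with polynomial rate of convergence, along a non-degenerate characteristic direction of its parabolic shadow. The condition involves only the leading resonant terms, and holds for all $m$ and all values of the directors. We also construct basins along degenerate directions.
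\end{abstract}

\maketitle

\section{introduction}

Let $F$ be a germ of biholomorphism of $\C^d$ fixing the origin $O$. A basic question about $F$ is whether it has a {\it basin of attraction}, that is, a non-empty open set $\mathcal B$ with $F(\mathcal B)\subset\mathcal B$ in which every orbit converges to $O$. When $dF_O$ has eigenvalues of modulus one, the linear part does not decide the question, and $O$ can only be a boundary point of $\mathcal B$. One then looks for an answer in the first resonant terms of a Poincar\'e-Dulac normal form.

For germs tangent to the identity, \'Ecalle and Hakim obtained basins along a non-degenerate characteristic direction whose directors all have positive real part, and no such basin exists if some director has negative real part (see \cite{Ha,AR}). The remaining cases have been studied mostly in dimension two. Vivas \cite{Vi} treated irregular directions and a range of degenerate Fuchsian ones (see also \cite{La}), and Brochero Mart\'inez \cite{Bro} treated dicritical germs. For the spiral domains attached to imaginary directors, see \cite{ABT,BT} and the works of Rivi and Rong cited in \cite{BT}.

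Bracci and Zaitsev \cite{BZ} showed how parabolic dynamics arises from a single resonance; later work on one-resonant germs includes \cite{BR,CS}. Bracci, Raissy and Zaitsev \cite{BRZ} associated to an $m$-resonant germ a germ of $\C^m$ tangent to the identity, its {\it parabolic shadow}. They found basins when the germ is {\it parabolically attracting} along a non-degenerate direction of the shadow whose directors have positive real part. Raissy and Vivas \cite{RV} obtained a basin, for $m=2$, when that direction is irregular instead. They also proved that a germ is never parabolically attracting along a degenerate direction. To our knowledge, these are the most general existence results available for $m\ge2$.

\smallskip
In this paper we replace these sufficient conditions by a necessary and sufficient one, valid for every $m$. We also show that degenerate directions do carry basins, once the attracting condition is suitably normalized.

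Throughout, $dF_O$ is diagonal, with eigenvalues $|\lambda_1|=\dots=|\lambda_r|=1$ and $|\lambda_j|<1$ for $j>r$, and $F$ is $m$-resonant with respect to $\lambda_1,\dots,\lambda_r$, with generators $P^1,\dots,P^m$ (see section 2). Put $\pi(z)=(z^{P^1},\dots,z^{P^m})$. The first $r$ components of a formal normal form of $F$ are
\begin{equation}\label{nf}
\lambda_jz_j\bigl(1+\widehat A_j(\pi(z))\bigr),\qquad \widehat A_j\in\C[[u_1,\dots,u_m]],\quad \widehat A_j(0)=0 .
\end{equation}
We assume that the least order $k$ of the series $\widehat A_j$ is finite, and denote by $A_j$ the part of degree $k$ of $\widehat A_j$. The parabolic shadow is $\id+H$, where
$$
H_i(u)=u_iB_i(u),\qquad B_i=\sum_{j=1}^rP^i_jA_j .
$$
The normalized representatives $v$ of its non-degenerate characteristic directions are defined by $H(v)=-v/k$. They are the non-zero singular points of the polynomial vector field
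\begin{equation}\label{Z}
Z(\xi)=\frac1k\,\xi+H(\xi).
\end{equation}
The germ $F$ is {\it parabolically attracting at $v$} if $\Re A_j(v)<0$ for $j=1,\dots,r$.

We call a basin {\it polynomial} if each of its orbits $(z_n)$ satisfies $\|z_n\|=O(n^{-\beta})$ for some $\beta>0$. The basins of \cite{BZ,BRZ,RV} have this property. A polynomial basin lies {\it along $[v]$} if $[\pi(z_n)]\to[v]$ for each of its orbits, where $\pi$ is computed in coordinates normalized to a high enough order. Our main result is the following.

\begin{theorem}\label{main}
Let $v$ be a normalized non-degenerate characteristic direction of the parabolic shadow of $F$. Then $F$ has a polynomial basin along $[v]$ if and only if
\begin{enumerate}
\item[(i)] $F$ is parabolically attracting at $v$, and
\item[(ii)] $v$ attracts a non-empty open subset of $\C^m$ under the flow of $Z$ in positive real time.
\end{enumerate}
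In this case $F$ has at least $k$ disjoint such basins.
\end{theorem}

In particular, the terms of higher order play no role, even if every director vanishes. For $m\ge3$, condition (ii) cannot be read off from the directors (see section 5). It becomes explicit when at most one of them lies on the imaginary axis, which is automatic for $m=2$.

\begin{theorem}\label{explicit}
In the setting of Theorem \ref{main}, suppose that at most one director of $[v]$, counted with multiplicity, has zero real part.
\begin{enumerate}
\item[(a)] $F$ has a polynomial basin along $[v]$ if and only if it is parabolically attracting at $v$, the direction $[v]$ is isolated among characteristic directions, and every non-zero director has positive real part. If these conditions hold and $v$ is a zero of $Z$ of multiplicity $q+1\ge2$, there are at least $kq$ disjoint such basins.
\item[(b)] If $F$ is parabolically attracting at $v$ and no director has negative real part, then $F$ has a polynomial basin.
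\end{enumerate}
\end{theorem}

The main theorem of \cite{RV} is the existence of one basin in (a) when $m=2$ and the director is zero. Part (b) adds imaginary directors and dicritical shadows.

To state the result on degenerate directions, let $m=2$, let $[v]$ be any characteristic direction, complete $v$ to a basis $v,v'$, and write
$$
H(v+tv')=g_1(t)(v+tv')+g_2(t)v' .
$$
Suppose that the orders $\mu,\nu$ of $g_1,g_2$ at $t=0$ are finite. The direction is degenerate when $\mu\ge1$. Following Abate and Tovena \cite{AT}, it is {\it Fuchsian} if $\nu=\mu+1$ and {\it irregular} if $\nu>\mu+1$. Set
$$
g(t)=kg_1(t)+\mu\,\frac{g_2(t)}t,\qquad \sigma_1=\lim_{t\to0}\frac{g_1(t)}{g(t)},\qquad\sigma_2=\lim_{t\to0}\frac{g_2(t)}{t\,g(t)} .
$$

\begin{theorem}\label{degenerate}
Let $m=2$. Suppose that $[v]$ is irregular, or that it is Fuchsian with $\sigma_1,\sigma_2$ finite and $\Re\sigma_1>\nu\Re\sigma_2>0$. If the limits
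\begin{equation}\label{bj}
b_j=\lim_{t\to0}\frac{A_j(v+tv')}{g(t)},\qquad j=1,\dots,r,
\end{equation}
are finite and have positive real part, then $F$ has a polynomial basin along $[v]$.
\end{theorem}

If $\mu=0$ and $v$ is normalized, then $b_j=-A_j(v)$. So Theorem \ref{degenerate} also contains the theorem of \cite{RV}, and removes its non-degeneracy hypothesis. The inequality in the Fuchsian case is a rewriting of the condition on the index in \cite{Vi}.

\smallskip
The proof of Theorem \ref{main} does not use invariant regions. We compare open families of orbits in two steps, each of which can be reversed. The first step passes between $F$ and a truncated normal form. The second shows that the rescaled projections $n^{1/k}\pi(z_n)$ follow trajectories of $Z$ at time $\log n$. The projection $\pi$ and the use of high order normal forms come from \cite{BZ,BRZ}. The rescaling, including its weighted version, is classical for differential equations \cite{KF}. The second step is a holomorphic form of the Lyapunov-Perron method, in the spirit of the shadowing of asymptotic pseudotrajectories \cite{BH}.

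\medskip
Section 2 contains the definitions and the two comparison results. In section 3 we prove a weighted form of Theorem \ref{main}, which covers some degenerate directions for every $m$, and deduce Theorems \ref{main} and \ref{explicit}. Theorem \ref{degenerate} is proved in section 4. Section 5 contains examples, one of which shows that (i) is not necessary for basins that are not polynomial.

\section{preliminaries}

Following \cite{BRZ}, $F$ is {\it $m$-resonant with respect to $\lambda_1,\dots,\lambda_r$} if there are $\Q$-linearly independent $P^1,\dots,P^m\in\N^r\times\{0\}^{d-r}$ such that, for $j\le r$, the solutions $L\in\N^d$, $|L|\ge2$, of $\lambda^L=\lambda_j$ are exactly the multi-indices $e_j+\sum k_iP^i$ with $(k_1,\dots,k_m)\in\N^m\setminus\{0\}$. We write $z=(z',z'')\in\C^r\times\C^{d-r}$, and also regard $\pi$ as a map on $\C^r$. Since the $P^i$ are independent, $\pi\colon(\C^*)^r\to(\C^*)^m$ is a surjective submersion.

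Fix once and for all a formal change of coordinates, tangent to the identity, that gives \eqref{nf}. Let $\psi_l$ be its Taylor polynomial of degree $l$, and let $A_j^{[l]}$ be that of $\widehat A_j$. In the coordinates $\psi_l$ we have
\begin{equation}\label{form}
F(z)=\bigl(G(z')+O(\|z\|^{l+1}),\ \Lambda z''+O(\|z\|^2)\bigr),\qquad\|\Lambda\|<1,
\end{equation}
where $G_j(z')=\lambda_jz_j(1+A_j^{[l]}(\pi(z')))$. Moreover $\pi\circ G=\Phi\circ\pi$, with
$$
\Phi_i(u)=u_i\prod_{j=1}^r\bigl(1+A^{[l]}_j(u)\bigr)^{P^i_j}.
$$
The polynomial maps $G$ and $\Phi$ depend on $l$. Conjugating $DG(z')$ by $\mathrm{diag}(z')$ gives $|\det DG(z')|=|J(\pi(z'))|$, where
\begin{equation}\label{J}
J=\det(I+Q),\qquad Q_{jh}(u)=\delta_{jh}A_j^{[l]}(u)+\sum_{i=1}^mP^i_h\,u_i\frac{\partial A_j^{[l]}}{\partial u_i}(u).
\end{equation}

Put $\pi_l=\pi\circ\psi_l$. The definition of a basin along $[v]$ means precisely that, for each orbit and all large $l$, the points $\pi_l(z_n)$ are eventually non-zero and $[\pi_l(z_n)]\to[v]$. If $\|z_n\|=O(n^{-\beta})$, then
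\begin{equation}\label{indep}
\pi_{l'}(z_n)-\pi_l(z_n)=O(n^{-\beta l})\qquad\text{for }l'\ge l .
\end{equation}

If $v$ is normalized, Euler's identity gives $DZ(v)v=-v$. The {\it directors} of $[v]$, with the normalization of \cite{BRZ}, are the negatives of the other $m-1$ eigenvalues of $DZ(v)$. Near $v$, the zeros of $Z$ correspond bijectively to the characteristic directions near $[v]$.

\begin{defin}
An {\it open family} of orbits of a map is the set of orbits $(x_n)_{n\ge N}$ whose initial point $x_N$ ranges over a non-empty open set. Open families of real trajectories $(x(\tau))_{\tau\ge\tau_0}$ of a vector field are defined likewise.
\end{defin}

Our maps are local biholomorphisms in the regions considered, so $N$ and $\tau_0$ may always be increased. The points of an open family of $F$-orbits converging to $O$ form a basin. We will often use Baire's theorem in the following form: if every member of an open family satisfies one of countably many closed conditions, then one of these conditions holds on an open subfamily. This makes pointwise bounds uniform.

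\subsection{Comparison with the normal form}
The first result does not use the structure of the resonances.

\begin{proposition}\label{flat}
Let $F$ be a germ of biholomorphism of the form \eqref{form}, where $G$ is any polynomial map with $G(0)=0$ and $DG(0)$ unitary. Let $\beta>0$ and $\gamma\ge0$ satisfy $\beta l>\gamma+2$. All estimates below are uniform in the families.
\begin{enumerate}
\item[(a)] Suppose that $G$ has an open family of orbits $(y_n)$ with $y_n=O(n^{-\beta})$ and $|\det DG(y_n)|\ge1-\gamma/n$. Then $F$ has an open family of orbits $(z_n)$ with $z_n=O(n^{-\beta})$, each of which satisfies
\begin{equation}\label{close}
z_n'-y_n=O(n^{\gamma+1-\beta l})
\end{equation}
for some $(y_n)$ in the given family.
\item[(b)] Suppose that $F$ has an open family of orbits $(z_n)$ with $z_n=O(n^{-\beta})$ and $|\det DG(z'_n)|\ge1-\gamma/n$. Then $G$ has an open family of orbits $(y_n)$, each of which satisfies \eqref{close} for some $(z_n)$ in the given family.
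\end{enumerate}
\end{proposition}

\begin{proof}
Let $D_1\subset\dots\subset D_4$ be concentric balls in $\C^r$ of radii $\varrho,2\varrho,3\varrho,4\varrho$. Let $h_n\colon D_4\to\C^r$ be uniformly bounded holomorphic maps with $|\det Dh_n|\ge cn^{-\gamma}$, $c>0$. By Cauchy's estimates and Cramer's rule, $\|Dh_n\|\le K$ and $\|(Dh_n)^{-1}\|\le Kn^\gamma$ on $D_3$, for some $K$. Lifting the segment from $h_n(p)$ to $y$, we obtain:
\begin{itemize}
\item[$(*)$] if $p\in D_2$ and $Kn^\gamma\|y-h_n(p)\|<\varrho$, then $y=h_n(\tilde p)$ for some $\tilde p$ with $\|\tilde p-p\|\le Kn^\gamma\|y-h_n(p)\|$.
\end{itemize}

(a) Take $N>\gamma$, choose $D_4$ in the set of initial points $y_N$, and let $h_n=G^{n-N}$. The hypothesis gives $|\det Dh_n|\ge cn^{-\gamma}$. For $N'$ large, consider the orbits of $F$ with $z_{N'}$ in the open set $h_{N'}(D_1)\times\{\|z''\|<(N')^{-\beta}\}$. We claim that for all $n\ge N'$
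$$
z_n'=h_n(p_n),\qquad p_n\in D_2,\qquad\|z_n''\|\le n^{-\beta}.
$$
Suppose that this holds up to $n$. Then $\|z_n\|\le Cn^{-\beta}$, so
$$
\|z''_{n+1}\|\le\|\Lambda\|n^{-\beta}+O(n^{-2\beta})\le(n+1)^{-\beta},\qquad z'_{n+1}=h_{n+1}(p_n)+O(n^{-\beta l}).
$$
By $(*)$ we have $z'_{n+1}=h_{n+1}(p_{n+1})$ with $\|p_{n+1}-p_n\|\le C'n^{\gamma-\beta l}$. The constants do not depend on $N'$, so we may assume that $\sum_{n\ge N'}C'n^{\gamma-\beta l}<\varrho$. Then $p_{n+1}\in D_2$, which proves the claim. The points $p_n$ converge to some $p_\infty$, with $p_n-p_\infty=O(n^{\gamma+1-\beta l})$. Hence $y_n=h_n(p_\infty)$ satisfies \eqref{close}.

(b) Near $O$ the cone $\{\|e''\|\le\|e'\|\}$ is invariant under $DF$, because $DG(0)$ is unitary and $\|\Lambda\|<1$. Take $N$ so large that the orbits stay in this neighborhood. Choose $D_4\times\{a\}$ in the set of initial points $z_N$, and let $h_n(p)$ be the first component of $F^{n-N}(p,a)$. The tangent vectors to $D_4\times\{a\}$ remain in the cone, so \eqref{form} gives
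$$
Dh_{n+1}=\bigl(DG(h_n)+O(n^{-\beta l})\bigr)Dh_n .
$$
As $\beta l>2$, it follows that $|\det Dh_n|\ge cn^{-\gamma}$ if $N$ is large. We also have $G(h_n(p))=h_{n+1}(p)+O(n^{-\beta l})$. The induction in (a) now shows that, for $N'$ large, each $G$-orbit with $y_{N'}\in h_{N'}(D_1)$ has the form $y_n=h_n(p_n)$, with $p_n-p_\infty=O(n^{\gamma+1-\beta l})$. The $F$-orbit of $(p_\infty,a)$ satisfies \eqref{close}.
\end{proof}

We return to $m$-resonant germs.

\begin{corollary}\label{lift}
Let $\beta>0$, $\gamma\ge0$ and $\beta l>\gamma+2$. Suppose that $\Phi$ has an open family of orbits $(u_n)$, converging uniformly to $0$, with
\begin{equation}\label{hyp}
|1+A_j^{[l]}(u_n)|\le1-\frac\beta n\quad(j=1,\dots,r),\qquad|J(u_n)|\ge1-\frac\gamma n .
\end{equation}
Then $F$ has an open family of orbits with $z_n=O(n^{-\beta})$, each of which satisfies $\pi_l(z_n)=u_n+O(n^{\gamma+1-\beta l})$ for some $(u_n)$ in the given family.
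\end{corollary}

\begin{proof}
The preimage under $\pi$ of the set of initial points $u_N$ is open and non-empty, so it contains a ball. The $G$-orbits starting in this ball satisfy $|y_{n+1,j}|\le(1-\beta/n)|y_{n,j}|$. Hence $y_n=O(n^{-\beta})$, and Proposition \ref{flat}(a) applies.
\end{proof}

\subsection{Comparison with a vector field}
We write $\mathbb B_\rho$ for the ball of center $v$ and radius $\rho$ in $\C^m$.

\begin{lemma}\label{perron}
Let $T$ be a germ of biholomorphism of $\C^m$ fixing $v$, and let $0<\theta<1$. There is $\kappa\in(\theta,1)$ such that the following holds for all small $\rho>0$.

Let $T_j$ be holomorphic on $\mathbb B_{4\rho}$, with $T_j-T=O(\theta^j)$ uniformly. Let $(S_j)$ and $(S'_j)$ be the sequence $(T_j)$ and the constant sequence $(T)$, in either order. If an open family of solutions of $x_{j+1}=S_j(x_j)$ stays in $\mathbb B_\rho$, then there is an open family of solutions of $y_{j+1}=S_j'(y_j)$ in $\mathbb B_{2\rho}$, each satisfying $y_j-x_j=O(\kappa^j)$, uniformly, for some $(x_j)$ in the first family.

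If $DT(v)$ has an eigenvalue of modulus greater than $1$, then for small $\rho$ no open family of $T$-orbits stays in $\mathbb B_\rho$.
\end{lemma}

\begin{proof}
Let $M=DT(v)$, and choose $\kappa\in(\theta,1)$ different from the moduli of its eigenvalues. Split $\C^m=E^-\oplus E^+$ according to whether these moduli are smaller or larger than $\kappa$, with projections $\Pi^\pm$. For a sequence $e=(e_j)_{j\ge N}$, set $\|e\|=\sup_j\kappa^{N-j}\|e_j\|$. If $\|b\|<\infty$, the problem
$$
e_{j+1}-Me_j=b_j,\qquad e_N\in E^+,
$$
has exactly one solution of finite norm, namely
$$
(\Gamma b)_j=\sum_{i=N}^{j-1}M^{j-1-i}\Pi^-b_i-\sum_{i\ge j}M^{j-1-i}\Pi^+b_i .
$$
We have $\|\Gamma\|\le K$, with $K$ independent of $N$. Take $\rho$ so small that $\|DT-M\|\le1/(4K)$ on $\mathbb B_{4\rho}$. By Cauchy's estimates, if $N$ is large, then $DS_j$ and $DS_j'$ are invertible and within $1/(2K)$ of $M$ on $\mathbb B_{3\rho}$, for all $j\ge N$.

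Given $(x_j)_{j\ge N}$, we look for $y=x+e$ with $e=\Gamma R(e)$, where
$$
R(e)_j=S'_j(x_j+e_j)-S_j(x_j)-Me_j .
$$
On $\{\|e\|\le\rho\}$ the map $\Gamma R$ is $\frac12$-Lipschitz, and $\|\Gamma R(0)\|\le C\theta^N$. For $N$ large it therefore has a fixed point, with $\|e\|\le2C\theta^N$. The fixed point is a uniform limit of iterates, so it depends holomorphically on $x_N$.

Suppose that $x$ and $\tilde x$ give the same $y_N$, and hence the same $y$. Then $f=x-\tilde x$ has finite norm, $f_N\in E^+$, and
$$
\|f_{j+1}-Mf_j\|=\|S_j(x_j)-S_j(\tilde x_j)-Mf_j\|\le\frac{\|f_j\|}{2K}.
$$
Thus $\|f\|\le\frac12\|f\|$, and $f=0$. The map $x_N\mapsto y_N$ is an injective holomorphic map between open sets of the same dimension, so its image is open.

For the last assertion, choose instead $\kappa>1$, different from the moduli of the eigenvalues and such that $E^+\neq0$. The difference of two $T$-orbits in $\mathbb B_\rho$ then has finite norm. By the estimate just made, two such orbits coincide if $x_N-\tilde x_N\in E^+$. Their initial points therefore cannot fill an open set.
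\end{proof}

For $w\in(0,\infty)^m$ we write $n^w\xi=(n^{w_1}\xi_1,\dots,n^{w_m}\xi_m)$ and $w\xi=(w_1\xi_1,\dots,w_m\xi_m)$.

\begin{proposition}\label{flow}
Let $Z(\xi)=w\xi+H(\xi)$ be a polynomial vector field vanishing at $v$, and let $0<\delta\le1$. There is $\varepsilon\in(0,1)$ such that the following holds for all small $\rho>0$. Let $\Phi$ be any germ tangent to the identity such that, locally uniformly in $\xi$,
\begin{equation}\label{scale}
n^w\Phi(n^{-w}\xi)=\xi+\frac1nH(\xi)+O(n^{-1-\delta}).
\end{equation}
Call a $\Phi$-orbit $(u_n)$ and a $Z$-trajectory $x(\tau)$ {\em companions} if $n^wu_n=x(\log n)+O(n^{-\varepsilon})$.
\begin{enumerate}
\item[(a)] Given an open family of trajectories in $\mathbb B_\rho$, there is an open family of orbits each of which has a companion in it.
\item[(b)] Given an open family of orbits with $n^wu_n\in\mathbb B_\rho$, there is an open family of trajectories each of which has a companion in it.
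\end{enumerate}
The error term is uniform in the families.
\end{proposition}

\begin{proof}
Let $\varphi_\tau$ be the flow of $Z$. The points $\xi_n=n^wu_n$ satisfy $\xi_{n+1}=f_n(\xi_n)$, where, on $\mathbb B_1$,
$$
f_n(\xi)=(n+1)^w\Phi(n^{-w}\xi)=\xi+\frac1nZ(\xi)+O(n^{-1-\delta})=\varphi_{\log(1+1/n)}(\xi)+O(n^{-1-\delta}).
$$
For small $\rho$, the trajectories starting in $\mathbb B_{4\rho}$ stay in $\mathbb B_{1/2}$ up to time $\log2$. Summing the errors, Gronwall's inequality gives on $\mathbb B_{4\rho}$
\begin{equation}\label{gron}
f_{n-1}\circ\dots\circ f_{2^j}=\varphi_{\log(n/2^j)}+O(2^{-j\delta}),\qquad2^j<n\le2^{j+1}.
\end{equation}
Apply Lemma \ref{perron} with $T=\varphi_{\log2}$, $T_j=f_{2^{j+1}-1}\circ\dots\circ f_{2^j}$ and $\theta=2^{-\delta}$, and write $\kappa=2^{-\varepsilon}$. This proves both statements at the times $n=2^j$, and \eqref{gron} extends the estimate to all $n$.
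\end{proof}

\section{non-degenerate multi-resonant germs}

It costs nothing to give the variables $u_i$ different weights. Let $w\in(0,\infty)^m$ be such that the least weighted degree $w\cdot K$ of a monomial $u^K$ occurring in $\widehat A_1,\dots,\widehat A_r$ equals $1$. Let $A_j^w$ be the part of weighted degree $1$ of $\widehat A_j$, and set
$$
H_i^w(u)=u_i\sum_jP^i_jA_j^w(u),\qquad Z^w(\xi)=w\xi+H^w(\xi).
$$
For $w=(1/k,\dots,1/k)$ we recover $A_j$, $H$ and $Z$. We say that an orbit has {\it type $v$} if it is $O(n^{-\beta})$ for some $\beta>0$ and $n^w\pi_l(z_n)\to v$ for large $l$. By \eqref{indep}, it is equivalent to require this for one $l$ with $\beta l>\max w_i$.

\begin{theorem}\label{weighted}
Let $v\in\C^m$ be a zero of $Z^w$. Then $F$ has a basin consisting of orbits of type $v$ if and only if $\Re A^w_j(v)<0$ for $j=1,\dots,r$ and $v$ attracts a non-empty open set under the flow of $Z^w$.

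Moreover, if $\Re A^w_j(v)<0$ for all $j$, there are $\rho,\varepsilon>0$ with the following property. For every open family of trajectories of $Z^w$ in $\mathbb B_\rho$, the germ $F$ has a polynomial basin each of whose orbits satisfies, for all large $l$,
\begin{equation}\label{shadow}
n^w\pi_l(z_n)=x(\log n)+O(n^{-\varepsilon})
\end{equation}
for some trajectory $x$ of the family.
\end{theorem}

\begin{proof}
Choose $\delta\in(0,1]$ such that no monomial has weighted degree in $(1,1+\delta)$. For all large $l$ we have, locally uniformly in $\xi$,
\begin{equation}\label{exp}
A_j^{[l]}(n^{-w}\xi)=\frac{A_j^w(\xi)}n+O(n^{-1-\delta}),\qquad J(n^{-w}\xi)=1+\frac{\tr Q^w(\xi)}n+O(n^{-1-\delta}),
\end{equation}
where $Q^w$ is obtained from \eqref{J} by replacing $A_j^{[l]}$ with $A_j^w$. In particular $\Phi$ satisfies \eqref{scale} with $H=H^w$. Let $\rho<1/2$ and $\varepsilon$ be as in Proposition \ref{flow}, and let $\gamma=1+\sup_{\mathbb B_1}|\tr Q^w|$. These three constants do not depend on $l$. For $n$ large, depending on $l$,
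\begin{equation}\label{Jlow}
|J(n^{-w}\xi)|\ge1-\gamma/n\qquad\text{for }\xi\in\mathbb B_1 .
\end{equation}

Suppose first that $\Re A_j^w(v)<0$ for all $j$. Shrink $\rho$ and choose $\beta>0$ so that $\Re A_j^w\le-2\beta$ on $\mathbb B_{2\rho}$. Then fix a large $l$ with
\begin{equation}\label{l}
\beta l>\gamma+2+\max w_i .
\end{equation}
Given an open family of trajectories in $\mathbb B_\rho$, Proposition \ref{flow}(a) provides an open family of companion $\Phi$-orbits. For large $n$ they satisfy $n^wu_n\in\mathbb B_{2\rho}$, and hence \eqref{hyp}, by \eqref{exp} and \eqref{Jlow}. Corollary \ref{lift} gives an open family of $F$-orbits with $z_n=O(n^{-\beta})$ and $n^w\pi_l(z_n)=n^wu_n+O(1/n)$. This is \eqref{shadow} for our $l$, and \eqref{indep} extends it to larger $l$. A shift of the index changes the left side of \eqref{shadow} by $O(1/n)$, so the estimate holds for every orbit of the basin formed by the family.

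If $v$ attracts an open set, Baire's theorem gives an open family of trajectories that stay in $\mathbb B_\rho$ and converge to $v$. The corresponding basin consists of orbits of type $v$.

Conversely, suppose that $F$ has a basin of orbits of type $v$. By Baire's theorem there are $\beta>0$ and an open family of these orbits with $z_n=O(n^{-\beta})$ uniformly. Fix a large $l$ satisfying \eqref{l}, and work in the coordinates $\psi_l$. By Baire's theorem again, we may assume that $n^w\pi(z_n)\in\mathbb B_{\rho/2}$ for all $n\ge N$, throughout the family. By \eqref{Jlow}, Proposition \ref{flat}(b) applies. It yields an open family of $G$-orbits with
$$
y_n=O(n^{-\beta}),\qquad n^w\pi(y_n)\in\mathbb B_\rho,\qquad n^w\pi(y_n)\to v .
$$
Increase $N$ so that the factors $1+A_j^{[l]}(\pi(y_n))$ do not vanish for $n\ge N$, and restrict the family to $y_N\in(\C^*)^r$. Then \eqref{exp} gives
$$
|y_{n,j}|=|y_{N,j}|\prod_{i=N}^{n-1}\Bigl|1+\frac{A_j^w(v)+o(1)}i\Bigr|=n^{\Re A_j^w(v)+o(1)} .
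$$
Hence $\Re A_j^w(v)\le-\beta<0$. Finally, $\pi$ is open on $(\C^*)^r$, so the sequences $(\pi(y_n))$ form an open family of $\Phi$-orbits. By Proposition \ref{flow}(b), an open family of trajectories of $Z^w$ converges to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $w=(1/k,\dots,1/k)$. The polynomials $A_j$ and the field $Z$ are invariant under multiplication by a $k$-th root of unity $\omega$. So (i) and (ii) hold for $v$ if and only if they hold for $\omega v$. If they hold, Theorem \ref{weighted} gives basins of the $k$ types $\omega v$. These are disjoint and lie along $[v]$.

Conversely, suppose that $F$ has a polynomial basin along $[v]$. Pass to an open family with $z_n=O(n^{-\beta})$ uniformly. We claim that each of its orbits has type $0$ or type $\omega v$ for some $\omega$.

Given an orbit, choose $l$ with $\beta l>5$ and $[\pi_l(z_n)]\to[v]$. Write $\pi_l(z_n)=s_n(v+o(1))$, where $s_n$ is the value at $\pi_l(z_n)$ of a linear form equal to $1$ at $v$. By \eqref{form},
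$$
s_{n+1}=s_n\Bigl(1-\frac{1+o(1)}k\,s_n^k\Bigr)+O(n^{-\beta l}).
$$
Put $X_n=s_n^{-k}$. If $|X_n|>n^2$ for all large $n$, the orbit has type $0$. Otherwise $|X_n|\le n^2$ for some arbitrarily large $n$. For such an $n$,
$$
X_{n+1}=X_n+1+o(1)+O(n^{4-\beta l}),
$$
so $|X_{n+1}|\le(n+1)^2$. By induction this formula holds from then on. Thus $ns_n^k\to1$ and $s_{n+1}/s_n\to1$, so $n^{1/k}s_n$ converges to a $k$-th root of unity. The claim follows.

Now fix one $l$ with $\beta l>5$, and choose disjoint closed balls around the $k+1$ possible types. By Baire's theorem there is an open subfamily for which $n^{1/k}\pi_l(z_n)$ stays in one of these balls from some fixed time on. All its orbits have the same type. Theorem \ref{weighted} excludes type $0$, because $A_j(0)=0$. So the type is some $\omega v$, and Theorem \ref{weighted} gives (i) and (ii).
\end{proof}

To prove Theorem \ref{explicit} it remains to analyze (ii). The petals in part (b) below are those of the semi-attractive theorem of Fatou, Ueda and Hakim \cite{Ha0}; we include a proof because we need their asymptotics.

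\begin{lemma}\label{local}
Let $Z$ be a holomorphic vector field vanishing at $v$, and let $L=DZ(v)$.
\begin{enumerate}
\item[(a)] If $L$ has an eigenvalue with positive real part, then $v$ attracts no open set.
\end{enumerate}
Suppose now that $L$ has a simple eigenvalue $\sigma$ with $\Re\sigma=0$, and that the other eigenvalues have negative real part.
\begin{enumerate}
\item[(b)] Let $\sigma=0$, let $v$ be an isolated zero of multiplicity $q+1$, and let $\ell\ne0$ be a linear form with $\ell\circ L=0$. Then there are $q$ open families of trajectories converging uniformly to $v$, on which $\tau^{1/q}\ell(x(\tau)-v)$ tends to $q$ distinct constants.
\item[(c)] If $\sigma\neq0$, or if $v$ is not an isolated zero, then $v$ is Lyapunov stable and attracts no open set.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Baire's theorem and the last assertion of Lemma \ref{perron}, applied to the time-one map $T=\varphi_1$.

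(b) We have $T(\xi)-\xi=\bigl(\int_0^1D\varphi_\tau(\xi)\,d\tau\bigr)Z(\xi)$, and this matrix is invertible at $v$. So $v$ is a fixed point of $T$ of multiplicity $q+1$. No monomial involving a contracting variable is resonant with the eigenvalue $1$. Hence, for any $l$, there are coordinates $(y,\zeta)\in\C\times\C^{m-1}$ centered at $v$, with $y=\ell(\xi-v)+O(\|\xi-v\|^2)$, in which $T$ has the form \eqref{form} for a suitable Hermitian norm. Take $l>5q$. Solving the fixed point equations of the contracting components for $\zeta$ in terms of $y$ shows that $G(y)=y+ay^{q+1}+\cdots$, with $a\ne0$.

By the Leau-Fatou theorem, for each of the $q$ roots $c$ of $c^q=-1/(qa)$ there is an open family of $G$-orbits with $n^{1/q}y_n\to c$ uniformly. Along these orbits $G'(y_n)=1-\bigl(\frac{q+1}q+o(1)\bigr)/n$. Proposition \ref{flat}(a), with $\beta=1/q$ and $\gamma=3$, gives an open family of $T$-orbits with $x_n-v=O(n^{-1/q})$ and $n^{1/q}\ell(x_n-v)\to c$. Since $\ell(Z(\xi))=O(\|\xi-v\|^2)$, the same limit holds in continuous time.

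(c) We claim that there are holomorphic coordinates centered at $v$ in which
$$
\dot y=\sigma y+O(\|\zeta\|),\qquad\dot\zeta=\bigl(L^-+O(\|(y,\zeta)\|)\bigr)\zeta,
$$
where the eigenvalues of $L^-$ have negative real part. If $\sigma\ne0$, the spectrum of $L$ lies in an open half-plane bounded by a line through $0$. The Poincar\'e-Dulac theorem \cite{IY} then conjugates $Z$ holomorphically to a field with only resonant terms. Taking real parts in the resonance relations shows that this field has the stated form. If $\sigma=0$ and $v$ is not isolated, the implicit function theorem shows that the zeros of $Z$ form a smooth curve tangent to $\ker L$, and we straighten it to $\{\zeta=0\}$.

In these coordinates $\zeta(\tau)$ decays exponentially as long as the trajectory stays near $v$, and the total variation of $e^{-\sigma\tau}y(\tau)$ is $O(\|\zeta(0)\|)$. This gives stability. It also shows that $\lim e^{-\sigma\tau}y(\tau)$ is a holomorphic function of the initial point on a ball around $v$. This function equals $y$ on $\{\zeta=0\}$ and vanishes at the points attracted to $v$, so these points contain no open set.
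\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
The eigenvalues of $DZ(v)$ are $-1$ and the negatives of the directors. If all directors have positive real part, then $v$ is a sink and an isolated zero. Every other case is covered by Lemma \ref{local}. So the equivalence in (a) follows from Theorem \ref{main}.

For the count, apply the second part of Theorem \ref{weighted} at each point $\omega v$, to the images under $\omega$ of the $q$ families of Lemma \ref{local}(b). Write $\xi_n=n^{1/k}\pi_l(z_n)$. By \eqref{shadow}, the limits of $\xi_n$ and of $(\log n)^{1/q}\ell(\omega^{-1}\xi_n-v)$ are constant on each of the $kq$ basins, and together they distinguish the basins from each other.

Under the hypotheses of (b), either $v$ is a sink or Lemma \ref{local}(b) or (c) applies. In each case every ball around $v$ contains an open family of trajectories, and the second part of Theorem \ref{weighted} gives a basin.
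\end{proof}

The same argument applies to germs tangent to the identity, with no restriction on the rate of convergence.

\begin{corollary}
Let $\Phi=\id+H+O(\|u\|^{k+2})$ be any germ of $\C^m$ with $H$ homogeneous of degree $k+1\ge2$, and let $v\neq0$ satisfy $H(v)=-v/k$. Then $\Phi$ has a basin of orbits tangent to $[v]$ if and only if $v$ attracts a non-empty open set under the flow of \eqref{Z}.
\end{corollary}

\begin{proof}
Condition \eqref{scale} holds with $w_i=\delta=1/k$. For an orbit tangent to $[v]$, the computation in the proof of Theorem \ref{main} has no error term, and gives $n^{1/k}u_n\to\omega v$. Now apply Baire's theorem and Proposition \ref{flow}.
\end{proof}

\section{degenerate 2-resonant germs}

Here we apply Corollary \ref{lift} directly. The variables $X$ and $Y$ below are adapted from \cite{Vi}.

\begin{proof}[Proof of Theorem \ref{degenerate}]
Under either hypothesis $g(t)=ct^\mu+\cdots$ with $c\ne0$, and $k\sigma_1+\mu\sigma_2=1$. Put
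$$
q=\nu-\mu-1,\qquad c_2=\lim_{t\to0}\frac{g_2(t)}{t^{q+1}g(t)}\ne0 .
$$
In the Fuchsian case $q=0$ and $\sigma_2=c_2$. In the irregular case $q\ge1$, $\sigma_2=0$ and $\sigma_1=1/k$. In both cases $\Re(\sigma_1-\nu\sigma_2)>0$.

Fix $l>k$ and write $u=s(v+tv')$. Since $\Phi(u)=u+H(u)+O(\|u\|^{k+2})$, the image of $(s,t)$ under $\Phi$ is
$$
s_1=s\bigl(1+s^kg_1(t)+O(s^{k+1})\bigr),\qquad t_1=t+s^kg_2(t)\bigl(1+O(s^k)\bigr)+O(s^{k+1}).
$$
For $s,t\ne0$ set
$$
X=-\frac1{c\,s^kt^\mu},\qquad\eta=\frac s{t^\nu},\qquad E=|t|+|\eta| .
$$
When $E$ is small we have $s=O(\eta)$, $1/X=O(\eta)$ and $s^{k+1}=O(\eta t^{q+1}/X)$. Therefore
\begin{equation}\label{st}
s_1=s\Bigl(1-\frac{\sigma_1+O(E)}X\Bigr),\qquad t_1=t\Bigl(1-\frac{c_2t^q(1+O(E))}X\Bigr),
\end{equation}
and consequently
\begin{equation}\label{Xeta}
X_1=X+1+O(E),\qquad\eta_1=\eta\Bigl(1-\frac{\sigma_1-\nu\sigma_2+O(E)}X\Bigr).
\end{equation}
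In the irregular case, \eqref{st} also shows that $Y=1/(qc_2t^q)$ satisfies
\begin{equation}\label{Y}
Y_1=Y+\frac{1+O(E)}X .
\end{equation}

Choose $\vartheta>0$ small, then $\varrho>0$ small, then $R$ large. Let $\Omega$ be the set of $(s,t)\in(\C^*)^2$ such that $|\arg X|<\vartheta$, $|\eta|<\varrho$ and
$$
|t|<\varrho\quad\text{(Fuchsian case)},\qquad|\arg(Y-R)|<2\vartheta\quad\text{(irregular case)}.
$$
In both cases $E<2\varrho$ on $\Omega$. This open set is not empty: choose an admissible $t$, and then a small $s$ with a suitable argument.

We check that $\Omega$ is invariant. By \eqref{Xeta}, the increment of $X$ lies in the convex cone $|\arg|<\vartheta$, and $|\eta_1|\le|\eta|(1-c_0/|X|)$ for some $c_0>0$. In the Fuchsian case, \eqref{st} gives $|t_1|\le|t|(1-c_0/|X|)$, because $\Re\sigma_2>0$. In the irregular case, \eqref{Y} shows that the increment of $Y$ lies in the cone $|\arg|<2\vartheta$ and has real part at least $c_0/|X|$. This proves invariance.

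Along an orbit $|X_n|\le|X_0|+2n$, so $\sum1/|X_n|$ diverges. The same inequalities then give $\eta_n\to0$ and $t_n\to0$, and \eqref{Xeta} gives $X_n/n\to1$. These limits are uniform on compact subsets of $\Omega$.

It remains to verify \eqref{hyp}. By \eqref{bj},
$$
A_j^{[l]}(u)=s^kA_j(v+tv')+O(s^{k+1})=-\frac{b_j+O(E)}X .
$$
By \eqref{J},
$$
J(u)=1+\sum_jA_j(u)+\dv H(u)-\sum_iB_i(u)+O(s^{k+1}).
$$
Since $du_1\wedge du_2$ is a constant multiple of $s\,ds\wedge dt$, we have $\dv H=s^k\bigl((k+2)g_1(t)+g_2'(t)\bigr)$. Thus $\dv H$, the $A_j$ and the $B_i$ are all of the form $s^kt^\mu$ times a polynomial in $t$. Hence $J=1+(\gamma_0+O(E))/X$, for a constant $\gamma_0$ independent of $l$.

It follows that the orbits starting in a ball compactly contained in $\Omega$ satisfy \eqref{hyp} for large $n$, with $\beta=\frac12\min\Re b_j$ and $\gamma=|\gamma_0|+1$. These constants do not depend on $l$, so we may assume that $\beta l>\gamma+3$. Corollary \ref{lift} gives a polynomial basin with $\pi_l(z_n)=u_n+O(n^{-2})$, and by \eqref{indep} the same holds for larger $l$. Finally, $|s_n|^k\ge|s_n^kt_n^\mu|=1/|cX_n|$ and $X_n/n\to1$, so the error is $o(s_n)$. As $t_n\to0$, the basin lies along $[v]$.
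\end{proof}

\section{examples and remarks}

In this section $d=r=2m$ and $\lambda_{2i}=\lambda_{2i-1}^{-1}$, where $\lambda_1,\lambda_3,\dots,\lambda_{2m-1}$ are multiplicatively independent numbers of modulus one. The resonances are then generated by $P^i=e_{2i-1}+e_{2i}$. Except in the last example, we prescribe the $B_i$ and take $A_{2i-1}=A_{2i}=B_i/2$. The conclusions hold for every germ whose normal form has these leading terms.

\subsection{Germs with all directors equal to zero}\label{ex1}
Let $k=1$, $B_1=-u_1$ and $B_i=-u_1+Y_i(u_2,\dots,u_m)$ for $i\ge2$, with $Y_i$ linear. Then $v=(1,0,\dots,0)$ is normalized and $A_j(v)=-1/2$ for all $j$. In the coordinates $\xi_1$ and $t_i=\xi_i/\xi_1$, the field $Z$ is
$$
\dot\xi_1=\xi_1-\xi_1^2,\qquad\dot t_i=\xi_1t_iY_i(t),
$$
so all the directors vanish.

If $Y_i(t)=-t_i$, then $1/t_i(\tau)=1/t_i(0)+\log\bigl(1+\xi_1(0)(e^\tau-1)\bigr)$. Hence $v$ attracts an open set, and $F$ has a polynomial basin along $[v]$, for every $m$.

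Now let $m=3$, $Y_2=t_2-2t_3$ and $Y_3=t_3-2t_2$. The direction $[v]$ is still isolated, but the field $(t_2Y_2,t_3Y_3)$ has zero divergence. For fixed $\xi_1(0)$, the map $t(0)\mapsto t(\tau)$ therefore has Jacobian $1$. By Baire's theorem and Cauchy's estimates, $v$ attracts no open set. So $F$ has no polynomial basin along $[v]$, whatever its higher order terms. Thus the hypothesis on the directors in Theorem \ref{explicit} cannot be dropped.

\subsection{A basin along a degenerate irregular direction}
Let $m=k=2$, $B_1=-u_1u_2$ and $B_2=-u_2(u_1+u_2)$. With $v=(1,0)$ and $v'=(0,1)$ we find $g_1=-t$, $g_2=-t^3$ and $g=-2t-t^2$. So $[v]$ is degenerate and irregular, and $b_j=1/4$ for all $j$. By Theorem \ref{degenerate}, $F$ has a basin along $[v]$. The only other characteristic direction is $[0:1]$, on which $A_1$ vanishes, so neither \cite{BRZ} nor \cite{RV} applies to $F$. By contrast, the degenerate germ without basins in \cite[section 4.2]{RV} has $A_2\equiv0$, and hence $b_2=0$.

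\subsection{A weighted example}
Let $m=2$ and $w=(1/2,1)$, and prescribe the weighted leading terms $A^w_1=A^w_2=-u_1^2/2$ and $A_3^w=A_4^w=-u_2/2$. The shadow has $H=(0,-u_2^2)$, and its degenerate direction $[1:0]$ is neither Fuchsian nor irregular. However, $Z^w=(\xi_1/2-\xi_1^3,\ \xi_2-\xi_2^2)$ has a sink at $v=(1/\sqrt2,1)$, where every $A_j^w$ is negative. Theorem \ref{weighted} gives a polynomial basin along $[1:0]$.

\subsection{Remark on slower basins}
The word ``polynomial'' cannot be removed from the necessity part of Theorem \ref{main}. Let $m=2$ and $F_j(z)=\lambda_jz_j(1+A_j(\pi(z)))$, with
$$
A_1=-u_2,\qquad A_2=u_2-u_1,\qquad A_3=A_4=-\tfrac12(u_1+u_2).
$$
The shadow is that of the first example in \ref{ex1}, but $A_1(v)=0$, so (i) fails. Here $\pi\circ F=\Phi\circ\pi$ exactly. Proposition \ref{flow}(a) gives an open family of $\Phi$-orbits with $u_{n,1}\sim1/n$ and $u_{n,2}\sim1/(n\log n)$. For the $F$-orbits above them with non-zero coordinates, $|z_{n,1}|=(\log n)^{-1+o(1)}$, while the other coordinates decay like powers of $n$. So $F$ has a basin whose projection is tangent to $[v]$, although it has no polynomial one along $[v]$. Our results do not decide when such slower basins exist for germs that are not in normal form.

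\begin{thebibliography}{BRZ}

\bibitem[AT]{AT} M. Abate, F. Tovena, {\it Poincar\'e-Bendixson theorems for meromorphic connections and holomorphic homogeneous vector fields}, J. Differential Equations 251 (2011).

\bibitem[AR]{AR} M. Arizzi, J. Raissy, {\it On \'Ecalle-Hakim's theorems in holomorphic dynamics}, in Frontiers in Complex Dynamics, Princeton Univ. Press, 2014.

\bibitem[ABT]{ABT} M. Astorg, L. Boc Thaler, {\it Dynamics of skew-products tangent to the identity}, arXiv:2204.02644.

\bibitem[BH]{BH} M. Bena\"im, M. W. Hirsch, {\it Asymptotic pseudotrajectories and chain recurrent flows, with applications}, J. Dynam. Differential Equations 8 (1996).

\bibitem[BT]{BT} L. Boc Thaler, {\it Spiral domains and Lavaurs-type renormalization for parabolic germs of $\C^2$}, arXiv:2606.23247.

\bibitem[BRZ]{BRZ} F. Bracci, J. Raissy, D. Zaitsev, {\it Dynamics of multi-resonant biholomorphisms}, Int. Math. Res. Not. (2013); arXiv:1106.1962.

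\bibitem[BR]{BR} F. Bracci, F. Rong, {\it Dynamics of quasi-parabolic one-resonant biholomorphisms}, arXiv:1208.1875.

\bibitem[BZ]{BZ} F. Bracci, D. Zaitsev, {\it Dynamics of one-resonant biholomorphisms}, J. Eur. Math. Soc. 15 (2013), 179--200.

\bibitem[Bro]{Bro} F. E. Brochero Mart\'inez, {\it Groups of germs of analytic diffeomorphisms in $(\C^2,0)$}, arXiv:math/0207297.

\bibitem[CS]{CS} M. Chatal, L. Stolovitch, {\it Sectorial normalization of one resonant biholomorphisms near a fixed point}, arXiv:2609.24695.

\bibitem[H1]{Ha0} M. Hakim, {\it Attracting domains for semi-attractive transformations of $\C^p$}, Publ. Mat. 38 (1994).

\bibitem[H2]{Ha} M. Hakim, {\it Analytic transformations of $(\C^p,0)$ tangent to the identity}, Duke Math. J. 92 (1998).

\bibitem[IY]{IY} Yu. Ilyashenko, S. Yakovenko, {\it Lectures on Analytic Differential Equations}, Amer. Math. Soc., 2008.

\bibitem[KF]{KF} V. V. Kozlov, S. D. Furta, {\it Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations}, Springer, 2013.

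\bibitem[La]{La} S. Lapan, {\it Attracting domains of maps tangent to the identity whose only characteristic direction is non-degenerate}, arXiv:1202.0269.

\bibitem[RV]{RV} J. Raissy, L. Vivas, {\it Dynamics of two-resonant biholomorphisms}, arXiv:1211.3103.

\bibitem[Vi]{Vi} L. Vivas, {\it Degenerate characteristic directions for maps tangent to the identity}, Indiana Univ. Math. J. 61 (2012); arXiv:1106.1471.

\end{thebibliography}

\end{document}
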